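# Exact Asymptotics of Anisotropic Diffusion-Limited Reactions with Coagulation and Annihilation in Two and More Dimensions

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We derive rigorously the large-time densities of the reaction $A+B\to{\rm inert}$ with coagulation of like particles, in every dimension $D\ge2$ and for arbitrary anisotropic finite-range hopping. For unequal initial concentrations the minority density decays as $t^{-2}$ in $D\geq 3$ and as $t^{-2}\ln t$ in $D=2$. An explicit crossover formula holds whenever the concentration difference tends to zero, at any rate. In $D=2$ it contains a factor which is absent from the scaling function. The method is to determine the density of anomalously light clusters. It also proves, for masses averaged over windows of arbitrarily small relative width, the law $t^{-2}\ln m\,\ln t$ predicted for two-dimensional aggregation by the renormalization group.

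**KEY words:** reactions, anisotropic diffusion, coagulation, minority species, Kang–Redner anomaly

## I. INTRODUCTION

In the diffusion-limited reaction $A+B\to{\rm inert}$, a minority species normally disappears faster than any power of time [1]. This changes if like particles stick together, because the majority then gathers into ever sparser clusters. Krapivsky [2] solved such a model in one dimension. Privman, Cadilhe and Glasser [3] solved its synchronous version with anisotropic hopping. They obtained the amplitudes of the $t^{-1/4}$ decay at equal concentrations and of the $t^{-3/2}$ decay of the minority species, as well as the crossover between the two. Their method rests on closed equations for the charge in an interval and is confined to $D=1$. For $D=2,3$, simulations and scaling arguments suggested mean-field behavior [4].

Much is known about the underlying coalescing random walks in $D\geq2$. Their density and the exponential distribution of typical cluster masses were found by Sawyer [5] and by Bramson and Griffeath [6], and their Poisson limit by Arratia [7]. Later work justified effective rate equations [8,9] and treated general graphs [10]. A related two-species model, in which unlike clusters annihilate completely, was studied in [11].

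These results do not determine the minority density. Minority particles survive only in clusters which have undergone abnormally few mergers, and such clusters have zero weight in the exponential limit law. Kang and Redner [12] observed numerically that the small-mass distribution is anomalous in low dimensions. Krishnamurthy, Rajesh and Zaboronski [13] predicted by renormalization-group methods that in $D=2$ it is proportional to $t^{-2}\ln m\,\ln t$. We are not aware of a proof of this law, or of rigorous asymptotics of the minority density in any $D\ge2$.

In this work we extend all three two-species results of [3] to every $D\geq 2$. Let $p$ be the initial density, $b$ the relative excess of $A$, and $\rho(t)$ the density of coalescing walkers. For fixed $0<b<1$ we prove that

$$c_B(t)\approx K(p,b)\,\rho(t)/t\;,\qquad 0<K<\infty\;. \tag{1.1}$$

When $t\to\infty$ and $b\to0$ in any manner, we prove that

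$$c_B(t)\approx\frac{p\,(W-b)^2}{4W}\times\begin{cases}1\;,&D\ge3\;,\\ 2\ln(1/W)/\ln t\;,&D=2\;,\end{cases}\qquad W=\sqrt{b^2+2\rho(t)/p}\;. \tag{1.2}$$

The part of (1.2) with $b=O(\sqrt\rho)$ is what the exponential law implies. Its remaining range, and (1.1), require new results on light clusters.

Section II defines the models. Section III develops the method, and Section IV applies it to the mass distribution and to single-species reactions. The two-species model is treated in Section V. Section VI contains the crossover analysis and a summary.

## II. REACTION-DIFFUSION MODELS

Each site of $\mathbb Z^D$, $D\ge2$, carries an integer charge. A charge $n>0$ is a cluster of $n$ particles $A$, and a charge $-n$ is a cluster of $n$ particles $B$. In each time step all clusters hop simultaneously and independently, by a vector $x$ with probability $w(x)$. Charges arriving at the same site are added. This rule contains both coagulation and annihilation [2,3].

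The initial charges are independent. They equal $\pm1$ with probabilities $p(1\pm b)/2$, and $0$ otherwise. Here $0<p\le1$ is fixed and $0\le b<1$. The mean numbers of particles per site satisfy $c_A(t)=c_B(t)+pb$, so it suffices to find $c_B$. The reactions $A+A\to A$ and $A+A\to{\rm inert}$ are defined with the same hopping, starting from independently occupied sites of density $p$.

We assume only that $w$ has finite support and that differences of allowed hops generate $\mathbb Z^D$. If they generate a smaller $D$-dimensional lattice, the system splits into noninteracting sublattices, and a change of coordinates reduces each to our case. Let $\Delta^2$ be the determinant of the covariance matrix of $w$. For example, if the coordinates hop independently as in [3], with biases $a_i$, then $\Delta=\prod_i\frac12\sqrt{1-a_i^2}$ in sublattice units.

Throughout, $\approx$ means that the ratio of the two sides tends to 1. Averages are denoted by $\langle\cdots\rangle$, noninteger times are rounded down, and $C$ denotes a constant which may change from line to line.

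The separation $Z_t$ of two independent walkers is a symmetric, irreducible, aperiodic random walk with step law $k(z)=\sum_yw(y)w(y+z)$. Take $Z_0=0$, and let $\gamma(t)$ be the probability of no return to $0$ at times $1,\dots,t$. We use the classical results [14]

$$\max_zP(Z_t=z)=P(Z_t=0)\approx\frac1{(4\pi t)^{D/2}\Delta}\;,\qquad \frac1{\gamma(t)}\approx\sum_{s=0}^tP(Z_s=0)\;. \tag{2.1}$$

Thus $\gamma(t)\approx4\pi\Delta/\ln t$ in $D=2$. In $D\ge3$, $\gamma(t)$ tends to a positive limit, given in terms of the Fourier transform $\hat w$ by

$$\frac1{\gamma_\infty}=\int_{[-\pi,\pi]^D}\frac{d^Dq}{(2\pi)^D}\,\frac1{1-|\hat w(q)|^2}\;. \tag{2.2}$$

## III. SYNCHRONOUS DYNAMICS OF ANCESTOR SETS

Assign an independent hop to every site at every time, to be used by whatever occupies that site. We read these hops backward in time. For a finite set $U$ define

$$\xi_0^U=U\;,\qquad\xi^U_{s+1}=\{y:\ y+X_s(y)\in\xi_s^U\}\;, \tag{3.1}$$

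where the $X_s(y)$ are independent with law $w$. Then $\xi_t^U$, which we call the family of $U$, represents the sites whose initial contents lie in $U$ at time $t$. Disjoint sets have disjoint families, and the family of a union is the union of the families. We write $\xi_t$ for the family of the origin and put

$$M_t=|\xi_t|\;,\qquad\rho(t)=P(M_t>0)\;,\qquad Q_t(U)=P(\xi^U_t=\emptyset)\;.$$

Thus $M_t$ is the mass at a site, and $\rho(t)$ the cluster density, in pure coagulation started from a full lattice.

Let $\mathcal F_s$ denote the history of the first $s$ steps of (3.1). Given $\mathcal F_s$, the sites $y$ join $\xi^U_{s+1}$ independently, with probabilities $\alpha_y=\sum_{x\in\xi_s^U}w(x-y)$. These sum to $|\xi_s^U|$. The size of a family is therefore a martingale, with conditional variance

$$v_s=\sum_y\alpha_y(1-\alpha_y)=\sum_{x\in\xi_s^U,\ x'\notin\xi_s^U}k(x'-x)\;. \tag{3.2}$$

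For a family of size $m\geq1$ this is positive. Hence fewer than $m$ sites have $\alpha_y=1$, and more than $m$ have $\alpha_y>0$. Each of the transitions $m\to m\pm1$ thus has probability bounded below by a positive constant depending only on $m$ and $w$. Since a nonnegative integer martingale is eventually constant, every family dies out, and $\rho(t)\to0$.

We first collect some random-walk estimates. Let $H_t(z)$ be the probability that two walkers initially separated by $z$ have met by time $t$. Counting the new sites visited by $Z$ gives

$$R_t\equiv\sum_{z\ne0}H_t(z)=\sum_{s=1}^t\gamma(s)\approx t\gamma(t)\;,\qquad\gamma(R_t)\approx\gamma(t)\;. \tag{3.3}$$

The property which distinguishes $D\ge2$ from $D=1$ is

$$\Theta(n,t)\equiv\max_{|U|\le n}\sum_{z\in U}H_t(z)=o(n)\qquad{\rm for}\quad n\to\infty\;,\quad R_t=O(n)\;. \tag{3.4}$$

To prove it we may assume, by monotonicity in $t$, that $R_t$ is exactly of order $n$. Stopping $Z$ at its first visit to $z$ gives $H_t(z)\sum_{s\le t}P(Z_s=0)\le\sum_{s\le2t}P(Z_s=z)$. By (2.1),

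$$\Theta(n,t)\le C\gamma(t)\sum_{s\le2t}\min\left[1,\;n(s+1)^{-D/2}\right]\;.$$

This is $O(n^{2/D})$ in $D\ge3$. In $D=2$, where $t$ is of order $n\ln n$, it is $O(n\ln\ln n/\ln n)$.

Next, for $x\ne y$,

$$\langle|\xi_t^x|\,|\xi_t^y|\rangle=1-H_t(x-y)\;. \tag{3.5}$$

Indeed, the left side is the sum, over all initial separations, of the probability that the separation arrives at $x-y$ without visiting $0$. Reversing this symmetric walk gives the right side.

We also need a third-moment bound. For any $j\ge1$,

$$\langle M_t^3\rangle\le1+4t\left[\gamma(1)(1+R_j)+\gamma(j)(1+R_t)\right]\;. \tag{3.6}$$

The third central moment of a sum of independent indicators is at most its variance, so $\langle M_{s+1}^3-M_s^3\rangle\le4\langle M_sv_s\rangle$. By (3.2) and translation invariance,

$$\langle M_sv_s\rangle=\sum_{y\ne0}k(y)\sum_zP(\hbox{by time $s$ the walker from $0$ has met that from $z$ but not that from $y$})\;.$$

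Meetings by time $j$ contribute at most $\gamma(1)(1+R_j)$. Otherwise all three walkers are distinct, and move independently, up to time $j$. Drop the avoidance conditions on the walker from $z$. Summation over $z$ then gives unit weight to each of its positions at time $j$, and its later meeting contributes at most $1+R_t$. Avoidance of the other two up to time $j$ contributes $\gamma(j+1)\le\gamma(j)$. This proves (3.6). The choice $j=\lceil\sqrt t\,\rceil$ yields $\langle M_t^3\rangle\le CR_t^2$.

Our method uses two correlation inequalities. The first is a form of the known negative dependence of coalescing walks [7,8,15]. For disjoint sets $U_i$ and nonnegative increasing set functions $f_i$,

$$\Big\langle\prod_if_i(\xi_t^{U_i})\Big\rangle\le\prod_i\left\langle f_i(\xi_t^{U_i})\right\rangle\;. \tag{3.7}$$

For $t=1$, replace the common hop of a site $y$ by independent copies, one for each family. With everything else fixed, $f_i=c_i+d_iI_i$, where $c_i,d_i\ge0$ and $I_i$ indicates that $y$ joins family $i$. Before the replacement the $I_i$ are mutually exclusive, so the replacement only adds nonnegative terms to the average. Treating the sites in turn proves the case $t=1$. Induction gives the rest, because $\langle f_i(\xi_{t-1}^V)\rangle$ increases with $V$.

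Repeated use of (3.7) with two factors $1-z^{|V|}$ gives

$$\langle z^{|\xi_t^U|}\rangle\le\langle z^{M_t}\rangle^{|U|}\quad(0\le z\le1)\;,\qquad Q_t(U)\le e^{-\rho(t)|U|}\;. \tag{3.8}$$

The second inequality shows that the entire history of one family has little influence on the others. Let $x\notin U$, and let $\Phi$ be any function of $\xi^x_0,\dots,\xi^x_T$, with $T$ arbitrary. Let $f$ be a set function which changes by at most $\kappa$ when one site is added. Then

$$\left[{\rm Cov}\big(\Phi,f(\xi_t^U)\big)\right]^2\le\kappa^2\,{\rm Var}(\Phi)\sum_{y\in U}H_t(y-x)\;. \tag{3.9}$$

For the proof, put $f_s(V)=\langle f(\xi^V_{t-s})\rangle$. This function also changes by at most $\kappa$ when a site is added, since the added family has mean size 1. Introduce the martingale increments

$$d_s=f_{s+1}(\xi_{s+1}^U)-f_s(\xi_s^U)\;,\qquad d'_s=\langle\Phi|\mathcal F_{s+1}\rangle-\langle\Phi|\mathcal F_s\rangle\;.$$

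By the Markov property, $d'_s$ depends only on $\xi_0^x,\dots,\xi_{s+1}^x$. The covariance therefore equals $\sum_{s<t}\langle d_s'\bar d_s\rangle$, where $\bar d_s=\langle d_s|\mathcal F_s,\xi^x_{s+1}\rangle$.

Given $\mathcal F_s$, let $\alpha_y$ and $\beta_y$ be the probabilities that $y$ joins $\xi^x_{s+1}$ and $\xi^U_{s+1}$, respectively. Then $\bar d_s$ is a mean-zero function of the independent indicators of $y\in\xi_{s+1}^x$. Flipping one indicator switches the conditional probability of $y\in\xi^U_{s+1}$ between $0$ and $\beta_y/(1-\alpha_y)$. It thus changes $\bar d_s$ by at most $\kappa\beta_y/(1-\alpha_y)$.

The Efron–Stein inequality [16] bounds the variance of a function of independent variables by the sum of its mean variances in the separate variables. Since $\beta_y\le1-\alpha_y$, it gives

$$\langle\bar d_s^{\,2}|\mathcal F_s\rangle\le\kappa^2\sum_y\alpha_y\beta_y\;.$$

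Now $-\sum_y\alpha_y\beta_y$ is the conditional covariance of the increments of the two family sizes. Hence, by (3.5),

$$\sum_{s<t}\langle\bar d_s^{\,2}\rangle\le-\kappa^2\,{\rm Cov}\left(|\xi_t^x|,|\xi_t^U|\right)=\kappa^2\sum_{y\in U}H_t(y-x)\;.$$

Together with $\sum_s\langle d_s'^{\,2}\rangle\le{\rm Var}(\Phi)$ and the Cauchy–Schwarz inequality, this proves (3.9).

We next calculate the cluster density. The answer is of the Bramson–Griffeath form [6]. Since we need it for general synchronous hopping and for small initial densities, we derive it by the rate-equation approach of [8,9]. For initial density $q$, the density of coalescing walkers is $\rho_q(t)=1-\langle(1-q)^{M_t}\rangle$. It satisfies $q\rho\le\rho_q\le\rho$.

Put $u=\rho_q(s)$. By (3.7), any $j$ distinct sites are all occupied at time $s$ with probability at most $u^j$. Write the two-site probability at separation $z$ as $u^2-\Gamma(z)$, so that $0\le\Gamma\le u^2$. The number of walkers in a large box has nonnegative variance, which implies $\sum_{z\ne0}\Gamma(z)\le u$.

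Fix a small $\epsilon>0$, and let $\ell$ be the first time with $R_\ell\ge\epsilon/u$. Let $Y$ count the walkers present at time $s$ which are at the origin at time $s+\ell$. Then $\langle Y\rangle=u$ and, as $u\to0$,

$$\langle Y(Y-1)\rangle=\sum_{z\neq0}\left[u^2-\Gamma(z)\right]H_\ell(z)=u\,[\epsilon+o(1)]\;,$$

$$\langle Y(Y-1)(Y-2)\rangle\le u^3\langle M_\ell^3\rangle\le Cu\epsilon^2\;.$$

In the first line we used $\sum_z\Gamma(z)H_\ell(z)\le u^2\Theta(\lceil1/u\rceil,\ell)$ and (3.4). The inclusion-exclusion bounds on $P(Y\ge1)$ now give, for $u$ below some $u_0(\epsilon)$,

$$\rho_q(s+\ell)=u\left[1-\epsilon/2+O(\epsilon^2)\right]\;, \tag{3.10}$$

uniformly in $s$ and $q$.

Let $\Psi(x)=\int_0^x2\,dy/\gamma(y)\approx2x/\gamma(x)$. By (3.3) and (3.10), for $u_0$ small enough, $\Psi(1/\rho_q)$ increases by $\ell[1+O(\epsilon)]$ over these $\ell$ steps. Within them it varies only by a factor $1+O(\epsilon)$.

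We iterate from the first time at which $\rho_q\le u_0$. That time is zero if $q\le u_0$. Otherwise that time, the value of $\Psi(1/\rho_q)$ there, and $\Psi(1/q)$ are all bounded in terms of $\epsilon$. Since $\epsilon$ is arbitrary, $\Psi(1/\rho_q(t))\approx t+\Psi(1/q)$ as $t\to\infty$, uniformly in $q$. In particular, for fixed $\lambda>0$,

$$\rho(t)\approx\frac2{t\gamma(t)}\;,\qquad\qquad\rho_q(t)\approx\frac{\lambda}{1+\lambda}\,\rho(t)\quad{\rm for}\quad q=\lambda\rho(t)\;. \tag{3.11}$$

In place of the interval equations of [3] we will use the relation

$$\sup_U\left|Q_t(U)-e^{-\rho(t)|U|}\right|\to0\qquad(t\to\infty)\;. \tag{3.12}$$

This is a version of the Poisson limit [7] which is uniform over sets of every shape. By (3.8), it suffices to consider $|U|\le\Lambda/\rho(t)$ with $\Lambda$ fixed. Take $q=\lambda\rho(t)$ and add the sites of $U$ one at a time. At each step apply (3.9) with $\Phi=(1-q)^{|\xi_t^x|}$ and $f(V)=(1-q)^{|V|}$, for which ${\rm Var}(\Phi)\le\rho(t)$ and $\kappa=q$. By (3.4),

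$$\left|\langle(1-q)^{|\xi_t^U|}\rangle-[1-\rho_q(t)]^{|U|}\right|\le|U|\,q\sqrt{\rho(t)\,\Theta(|U|,t)}\to0\;.$$

A nonempty family of $U$ contains a nonempty family of one of its sites. Therefore

$$0\le\langle(1-q)^{|\xi_t^U|}\rangle-Q_t(U)\le|U|\,[\rho(t)-\rho_q(t)]\le\frac{\Lambda}{1+\lambda}+o(1)\;.$$

Using (3.11) and letting $\lambda\to\infty$, we obtain (3.12).

Finally, we need a way to differentiate asymptotic relations in time. Let $\phi\ge0$ be a translation-invariant set function which is nonincreasing on nonempty sets and has $\phi(\emptyset)=0$. Its value on a union is at most the sum of its values on the parts. The set $\xi_{t+1}$ is the union of the $t$-step families of the sites of $\xi_1$, and $\langle M_1\rangle=1$. Consequently

$$\langle\phi(\xi_{t+1})\rangle\le\langle\phi(\xi_t)\rangle\;. \tag{3.13}$$

For any nonincreasing sequence $a(t)\ge0$ we have the implication

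$$\sum_{s\ge t}a(s)=[\Pi+o(1)]\,\rho(t)\quad\Longrightarrow\quad a(t)=[\Pi+o(1)]\,\rho(t)/t\;. \tag{3.14}$$

This is the monotone density theorem [17]. It follows from (3.11) on comparing $a(t)$ with its averages over $[(1-\epsilon)t,t]$ and $[t,(1+\epsilon)t]$. Choosing $\phi(V)=Q_1(V)$ for $V\ne\emptyset$, we find that

$$\delta(t)\equiv\rho(t)-\rho(t+1)\ \hbox{ is nonincreasing, and }\ \delta(t)\approx\rho(t)/t\;. \tag{3.15}$$

## IV. CLUSTER MASSES AND SINGLE-SPECIES REACTIONS

We now study $P_m(t)=P(M_t=m)$ and $F_m(t)=P(1\le M_t\le m)$. Let $r_m$ be the first time at which $\rho\le1/(2m)$. By (3.11), $r_m\approx4m/\gamma(m)$. A family of size at most $m$ dies within $r_m$ steps with probability at least $1/2$. Hence

$$P(1\le|\xi_t^U|\le m)\le2\left[Q_{t+r_m}(U)-Q_t(U)\right]\;,\qquad F_m(t)\le2r_m\delta(t)\;. \tag{4.1}$$

Consider first masses of order $1/\rho(s)$, where $s\to\infty$, $s\le t$ and $s/t\to\theta\in[0,1]$. The value $\theta=0$ is allowed, and $s$ may grow arbitrarily slowly. Let $\nu$ be the measure which gives weight $tP_m(t)/[s\rho(t)]$ to the point $x=m\rho(s)$, for each $m\ge1$. By (3.11), (3.15) and (4.1),

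$$\nu\big((0,x]\big)\le Cx^2\qquad(x\ge1)\;. \tag{4.2}$$

We claim that, weakly on bounded intervals,

$$\nu(dx)\to e^{-\theta x}\,dx\;. \tag{4.3}$$

Fix $\lambda>0$ and put $j=\lfloor s/\lambda\rfloor$. The Markov property, (3.11) and (3.15) give

$$\frac t{s\rho(t)}\left\langle Q_j(\xi_t)\,1_{\{M_t>0\}}\right\rangle=\frac{t\,[\rho(t)-\rho(t+j)]}{s\rho(t)}\to\frac1{\lambda+\theta}\;. \tag{4.4}$$

Put $x=M_t\rho(s)$. By (3.12), the difference between $Q_j(\xi_t)$ and $e^{-\lambda x}$ tends to zero uniformly. By (3.8), it is also at most $e^{-\lambda x/2}$ for large $s$. In view of (4.2), we may therefore replace $Q_j(\xi_t)$ by $e^{-\lambda x}$ in (4.4). Thus the Laplace transform of $\nu$ tends to $1/(\lambda+\theta)$ for every $\lambda>0$. The continuity theorem for Laplace transforms of measures [17] gives (4.3).

Now let $m,t\to\infty$ with $m\rho(t)$ bounded. Choose $s\le t$ with $\rho(s)\approx\max[1/m,\rho(t)]$, so that $s\rho(s)\approx2/\gamma(m)$. Applying (4.3) along subsequences on which $s/t$ and $m\rho(s)$ converge, we obtain, for every fixed $\epsilon>0$,

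$$\sum_{m<j\le(1+\epsilon)m}P_j(t)\approx\frac{2\rho(t)}{t\gamma(m)}\sum_{m<j\le(1+\epsilon)m}e^{-j\rho(t)}\;. \tag{4.5}$$

In $D=2$ the prefactor is

$$\frac{2\rho(t)}{t\gamma(m)}\approx\frac{\ln m\,\ln t}{4\pi^2\Delta^2\,t^2}\;. \tag{4.6}$$

This is the law predicted in [13], in window-averaged form, together with its amplitude and its large-mass cutoff.

Fixed masses require a different argument. Fix $m$, write $r=r_m$, and let $\phi(V)$ be the indicator of $1\le|V|\le m$. The mean number of visits of a family to this range of sizes is

$$h(U)=\sum_{t\ge0}\langle\phi(\xi_t^U)\rangle\;.$$

By (4.1), $h\le2r$. Each visit is followed by extinction within $r$ steps with probability at least $1/2$. The number of visits therefore exceeds $jr$ with probability at most $2^{-j}$, and its second moment is bounded uniformly in $U$.

We will show that $h(U)$ has a limit as $|U|\to\infty$. The first step is to show that the shape of $U$ becomes irrelevant. If $n\to\infty$ and $|U|/n\to1$, then

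$$h(U)-h_n\to0\;,\qquad{\rm where}\quad h_n=n\sum_{t\geq0}F_m(t)\,e^{-n\rho(t)}\;. \tag{4.7}$$

Choose $s$ with $n\rho(s)\to1$. For fixed $u>0$ we then have $n\rho(us)\to1/u$, and $Q_{us}(U)\to e^{-1/u}$ by (3.12). The same holds, uniformly, with any one site removed from $U$. By (4.1), the times $t<\epsilon s$ contribute at most $2re^{-1/\epsilon}+o(1)$ to either $h(U)$ or $h_n$. The times $t\ge s/\epsilon$ contribute at most $2r\epsilon+o(1)$.

Divide the remaining times into finitely many blocks $I=[t_1,t_2)$, with $t_i=\lfloor u_is\rfloor$. Let $h_I$ be the contribution of $I$ to $h(U)$, and put $G_I=n\sum_{t\in I}F_m(t)$. By (4.1), the sum of all the $G_I$ is at most $2r/\epsilon+o(1)$. We claim that

$$G_Ie^{-1/u_1}-o(1)\le h_I\le G_Ie^{-1/u_2}+o(1)\;. \tag{4.8}$$

The contribution of $I$ to $h_n$ obeys the same bounds. Thus (4.7) follows from (4.8) on refining the blocks and then letting $\epsilon\to0$.

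To prove (4.8), fix $0<\eta<u_1$ and put $j=\lfloor\eta s\rfloor$. For $x\in U$ define

$$\zeta_t=\xi_t^{U\setminus\{x\}}\;,\qquad L=\sum_{t\in I}\phi(\xi_t^x)\;,\qquad\chi=1_{\{\xi^x_{t_1-j}\ne\emptyset\}}\;.$$

The family of $x$ survives to time $t_1-j$ with probability $O(1/n)$. By the Markov property and the second-moment bound above, both $L$ and $\chi$ have variance $O(1/n)$. The set functions $Q_j$ and $Q_j(1-Q_j)$ change by at most $\rho(j)=O(1/n)$ when a site is added. By (3.4) and (3.9), the covariance of $L$ or $\chi$ with either function of $\zeta_t$, for $t\le t_2$, is

$$O(n^{-1})\cdot O(n^{-1/2})\cdot o(n^{1/2})=o(1/n)\;,$$

uniformly in $x$. Such averages may therefore be factorized, even after summation over $x\in U$.

For the upper bound, note that $\phi(\xi_t^U)\le\sum_x\phi(\xi_t^x)1_{\{|\zeta_t|\le m\}}$. If $t\in I$ and $|\zeta_t|\le m$, then $\langle Q_j(\zeta_{t_2})|\mathcal F_t\rangle\ge1-m\rho(j)$. Hence

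$$[1-m\rho(j)]\,h_I\le\sum_x\langle L\,Q_j(\zeta_{t_2})\rangle=G_Ie^{-1/(u_2+\eta)}+o(1)\;.$$

For the lower bound, let $J$ be the indicator of $\zeta_{t_1}=\emptyset$, and put $J'=Q_j(\zeta_{t_1-j})=\langle J|\mathcal F_{t_1-j}\rangle$. At most one $x$ has $LJ\ne0$, and for that $x$ the families of $x$ and $U$ coincide throughout $I$. Therefore

$$h_I\ge\sum_x\langle LJ\rangle\ge\sum_x\langle LJ'\rangle-\sum_x\langle LJ'(1-J)\rangle\;.$$

The first sum on the right is $G_Ie^{-1/u_1}+o(1)$. For the second, use $\langle L|\mathcal F_{t_1}\rangle\le2r\chi$ and then condition on $\mathcal F_{t_1-j}$. This gives

$$\sum_x\langle LJ'(1-J)\rangle\le2r\sum_x\langle\chi J'(1-J')\rangle\le\frac{2r}{u_1-\eta}\left[e^{-1/u_1}-e^{-1/(u_1-\eta)}\right]+o(1)\;.$$

In the last step we factorized the average and used $\langle J'(1-J')\rangle\le P(\zeta_{t_1-j}\ne\emptyset,\ \zeta_{t_1}=\emptyset)$. Letting $\eta\to0$ proves (4.8), and hence (4.7).

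Relation (4.7) would still allow $h_n$ to drift slowly with $n$. The second step excludes this. Start from any $U$ with $|U|>n>m$, and let $T$ be the first time at which the size is at most $n$. No visit is counted before $T$, so $h(U)=\langle h(\xi_T^U)\rangle$.

By (3.8) and the bound $\langle e^{-\lambda M_1}\rangle\le\exp(-\lambda+\lambda^2\langle M_1^2\rangle/2)$, a family of size $j$ loses more than $j^{2/3}$ sites in one step with probability at most $e^{-j^{1/3}/C}$. The mean number of visits to size $j$ is at most $2r_j$. Since $j-j^{2/3}$ increases with $j$,

$$P\left(|\xi_T^U|<n-n^{2/3}\right)\le\sum_{j>n}2r_j\,e^{-j^{1/3}/C}\to0\;,$$

uniformly in $U$. Because (4.7) holds for sets of every shape, it applies to $\xi_T^U$, and we get $\sup_{|U|>n}|h(U)-h_n|\to0$. By the Cauchy criterion, $h(U)$ tends to a finite limit $\Pi_m$ as $|U|\to\infty$.

By (4.1), $M_t$ conditioned to be positive tends to infinity in probability. Therefore

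$$\sum_{s\ge t}F_m(s)=\langle h(\xi_t)\rangle=[\Pi_m+o(1)]\,\rho(t)\;.$$

The function $F_m(t)$ is nonincreasing by (3.13), so (3.14) applies. With $\pi_m=\Pi_m-\Pi_{m-1}$ and $\Pi_0=0$, we arrive at the main result of this section,

$$P_m(t)\approx\pi_m\,\frac{\rho(t)}t\;,\qquad\pi_m=\lim_{|U|\to\infty}\sum_{s\geq0}P\left(|\xi_s^U|=m\right)\;. \tag{4.9}$$

It remains to check that $\pi_m>0$. By (4.1), $P_m(t)\le Cm^2\rho(t)/t$, so the limit may be summed against exponentially decreasing weights. From (3.8) we have $\delta(t)\le\sum_{m\geq1}P_m(t)e^{-\rho(1)m}$, and (3.15) then shows that some $\pi_m$ is positive. The transitions $m\to m\pm1$ discussed after (3.2) make all of them positive.

The single-species reactions follow by the mappings used in [3]. Their densities are $1-\langle(1-p)^{M_t}\rangle$ for $A+A\to A$ and $\frac12[1-\langle(1-2p)^{M_t}\rangle]$ for $A+A\to{\rm inert}$. Put $\tau(q)=\sum_{m\geq1}\pi_m(1-q)^m$. For $0<p<1$, (4.9) gives

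$$c_{\rm agg}(t)=\rho(t)\left[1-\frac{\tau(p)+o(1)}t\right]\;,\qquad c_{\rm ann}(t)=\frac{\rho(t)}2\left[1-\frac{\tau(2p)+o(1)}t\right]\;. \tag{4.10}$$

By (3.15), the initial density acts to this order only as a finite shift of time in the exact function $\rho(t)$.

## V. TWO-SPECIES ANNIHILATION MODEL

The initial charges are independent of the hops. As in [2,3], the charge at a site is therefore a sum of $M_t$ independent initial charges. If $S_m$ denotes a sum of $m$ of them, then

$$c_B(t)=\sum_{m\ge1}P_m(t)\,g(m)\;,\qquad g(m)=\langle\max(-S_m,0)\rangle\;. \tag{5.1}$$

Hoeffding's inequality [16] gives $P(S_m\le-y)\le\exp[-(pbm+y)^2/2m]$ for $y\ge0$. Integration over $y$ yields

$$g(m)\le\sqrt{\pi m/2}\;e^{-p^2b^2m/2}\;. \tag{5.2}$$

At equal concentrations, $b=0$, the central limit theorem gives $g(m)\approx\sqrt{pm/2\pi}$. We use (4.3) with $s=t$. In this case $\nu$ is a probability measure of mean 1, so the limit may be integrated against $\sqrt x$. The result is

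$$c_A(t)=c_B(t)\approx\sqrt{\frac{p\rho(t)}8}\approx\begin{cases}\sqrt{\dfrac{p\ln t}{16\pi\Delta\,t}}\;,&D=2\;,\\[3mm] \sqrt{\dfrac p{4\gamma_\infty t}}\;,&D\ge3\;.\end{cases} \tag{5.3}$$

For fixed $0<b<1$, the weights $g(m)$ are positive and decrease exponentially. The sum (5.1) is then controlled by masses of order one. Dominated convergence in (4.9) proves (1.1), with

$$K(p,b)=\sum_{m\ge1}\pi_m\,g(m)\;,\qquad0<K(p,b)<\infty\;. \tag{5.4}$$

By (3.11), the minority density is thus

$$c_B(t)=c_A(t)-pb\approx\begin{cases}\dfrac{K(p,b)}{2\pi\Delta}\,\dfrac{\ln t}{t^2}\;,&D=2\;,\\[3mm] \dfrac{2K(p,b)}{\gamma_\infty}\,\dfrac1{t^2}\;,&D\ge3\;.\end{cases} \tag{5.5}$$

Extrapolating the exponential mass distribution $\rho^2e^{-m\rho}$ to small masses would give $c_B$ of order $\rho^2$. In $D=2$ this is too large by a factor of order $\ln t$. The correct order is $\rho/t$ in all dimensions, and the $t^{-3/2}$ law of [2,3] has this form as well.

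## VI. CROSSOVER SCALING IN THE TWO-SPECIES REACTION

We now let $t\to\infty$ and $b\to0$, with no relation imposed between the two limits. Let $s$ be the smaller of $t$ and the first time at which $\rho\le b^2$. It suffices to consider subsequences along which

$$s/t\to\theta\;,\qquad b/\sqrt{\rho(s)}\to\sigma\;,$$

and along which either $s=t$ throughout or $\sigma=1$. Both limits lie in $[0,1]$.

For $m=x/\rho(s)$, the variable $\sqrt{\rho(s)}\,S_m$ tends to a Gaussian of mean $p\sigma x$ and variance $px$, and its second moment stays bounded. Thus, uniformly on compact subsets of $x>0$,

$$\sqrt{\rho(s)}\,g(m)\to\hat g(x)=\int_0^\infty\frac{y\,dy}{\sqrt{2\pi px}}\,\exp\left[-\frac{(y+p\sigma x)^2}{2px}\right]\;. \tag{6.1}$$

We may integrate this limit against (4.3). Small $x$ are controlled by (5.2). Large $x$ are controlled by (5.2) and (4.2) if $\sigma=1$, and by (5.2) and the unit mean of $\nu$ if $s=t$. Hence

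$$c_B(t)\approx\frac{s\rho(t)}{t\sqrt{\rho(s)}}\int_0^\infty e^{-\theta x}\hat g(x)\,dx\;. \tag{6.2}$$

Put $\Omega=\sqrt{\sigma^2+2\theta/p}$, which is positive. Integrating over $x$ first, we find

$$\int_0^\infty e^{-\theta x}\hat g(x)\,dx=\frac1{p\Omega}\int_0^\infty y\,e^{-(\sigma+\Omega)y}\,dy=\frac1{p\,\Omega\,(\sigma+\Omega)^2}\;. \tag{6.3}$$

Since $\rho(t)/\rho(s)\to\theta$, the quantity $W$ of (1.2) satisfies $W\approx\Omega\sqrt{\rho(s)}$. By (3.11), $s\rho(s)\approx2/\gamma(W^{-2})$ and $2/t\approx\gamma(t)\rho(t)$. All reference to the subsequence then disappears, leaving

$$c_B(t)\approx\frac{\gamma(t)}{\gamma(W^{-2})}\,\frac{\rho(t)^2}{pW(b+W)^2}=\frac{\gamma(t)}{\gamma(W^{-2})}\,\frac{p\,(W-b)^2}{4W}\;. \tag{6.4}$$

This proves (1.2). At $b=0$ it reduces to (5.3).

Because the manner of taking the limits is arbitrary, (6.4) also determines the amplitude (5.4) for small $b$. Given a sequence $b\to0$, choose $t$ so large that $\rho(t)/b^2\to0$ and (1.1) holds with vanishing relative error. Comparison with (6.4) gives

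$$K(p,b)\approx\frac1{2pb^3\gamma(b^{-2})}\approx\begin{cases}\dfrac{\ln(1/b)}{4\pi\Delta\,pb^3}\;,&D=2\;,\\[3mm] \dfrac1{2\gamma_\infty pb^3}\;,&D\ge3\;.\end{cases} \tag{6.5}$$

In $D\ge3$ the first factor in (6.4) tends to 1. A single scaling function of $b/\sqrt{\rho(t)}$ then covers the whole crossover, including the small-$b$ minority decay, as was found in one dimension [3].

In $D=2$ this fails. The first factor tends to 1 at fixed $b/\sqrt{\rho(t)}$, so it does not appear in the scaling function. Along $b=t^{-\omega}$ with $0<\omega<1/2$, however, it tends to $2\omega$. The scaling function therefore overestimates the minority density by the factor $1/(2\omega)$.

The results are not tied to synchronous updating. Suppose that clusters jump at unit rate in continuous time, with a finite-range law $w$ whose support generates $\mathbb Z^D$. Observed at integer times, its families are the $N\to\infty$ limit of synchronous ones observed every $N$ steps, with a hop attempted in each step with probability $1/N$. Now $\Delta^2$ is the determinant of the second-moment matrix of $w$, and $\gamma(t)=dR_t/dt$ is the limit of $N$ times the synchronous $\gamma(Nt)$.

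With these definitions, (2.1), (3.3) and (3.4) hold with time integrals in place of time sums. Relations (3.5)–(3.9) contain no unspecified constants and pass to the limit. The rest of the derivation uses only translation invariance, the Markov, union and martingale properties of families, and the transitions $m\to m\pm1$. Sections IV–VI therefore apply to this dynamics at integer times, with $\gamma_\infty=\lim\gamma(t)$.

In summary, we have obtained the equal-concentration decay, the minority decay and the full crossover of the sticky two-species reaction in all $D\ge2$. Anisotropy changes none of the decay laws. In the crossover regime it enters only through $\Delta$ in $D=2$, and through the escape probability (2.2) in $D\geq3$. Two limitations remain. At fixed $b$, the amplitude involves the lattice-dependent constants $\pi_m$, which are characterized by (4.9) but not evaluated in closed form. For growing masses, (4.5) is proved for windows of masses and not for each mass separately.

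## REFERENCES

[1] M. Bramson and J.L. Lebowitz, J. Statist. Phys. **62**, 297 (1991).

[2] P.L. Krapivsky, Physica A **198**, 135 (1993); **198**, 150 (1993).

[3] V. Privman, A.M.R. Cadilhe and M.L. Glasser, J. Statist. Phys. **81**, 881 (1995).

[4] I.M. Sokolov and A. Blumen, Phys. Rev. E **50**, 2335 (1994).

[5] S. Sawyer, J. Appl. Prob. **16**, 482 (1979).

[6] M. Bramson and D. Griffeath, Z. Wahrsch. verw. Gebiete **53**, 183 (1980).

[7] R. Arratia, Ann. Prob. **9**, 909 (1981).

[8] J. van den Berg and H. Kesten, Ann. Prob. **28**, 303 (2000).

[9] J. Lukins, R. Tribe and O. Zaboronski, arXiv:1707.06250.

[10] J. Hermon, S. Li, D. Yao and L. Zhang, arXiv:2105.11585.

[11] S. Ahn, M. Junge, H. Lyu, L. Reeves, J. Richey and D. Sivakoff, arXiv:2305.19333.

[12] K. Kang and S. Redner, Phys. Rev. A **30**, 2833 (1984).

[13] S. Krishnamurthy, R. Rajesh and O. Zaboronski, Phys. Rev. E **66**, 066118 (2002); arXiv:cond-mat/0209174.

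[14] F. Spitzer, *Principles of Random Walk*, 2nd ed. (Springer, New York, 1976); A. Dvoretzky and P. Erdős, Proc. Second Berkeley Symp., 353 (1951).

[15] R. Sun, arXiv:math/0501141.

[16] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, Oxford, 2013), Chapters 2 and 3.

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Chapter XIII.
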